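\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Finf}{\mathbf{F}_{\infty}}
\newcommand{\Homeo}{\textup{Homeo}^+}

\title{A short proof that the Hyde--Lodha groups are simple and of type $\Finf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hyde and Lodha that their groups $Q_n$, $n\geq 2$, of homeomorphisms of the real line are simple and of type $\Finf$. We exhibit an action of $Q_n$ on a contractible simplicial complex with one orbit of simplices in each dimension. Each simplex stabilizer maps onto a product of Higman--Thompson groups with finitely generated abelian kernel.
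\end{abstract}

\section{Introduction.}

The oldest finitely presented infinite simple groups, Thompson's groups $T$ and $V$ \cite{CFP}, contain torsion, as do their relatives studied by Brown \cite{Brown} and Stein \cite{Stein}. Torsion-free examples were found by Burger and Mozes \cite{BM}. Left-orderability is a stronger requirement, which for a countable group amounts to being a subgroup of $\Homeo(\R)$. Finitely generated simple groups with this property were constructed by Hyde and Lodha \cite{HL19} and then by Matte Bon and Triestino \cite{MBT}, but those groups have no finite presentation. In $2023$ Hyde and Lodha proved the following.

\begin{thm}[\cite{HL}]\label{existence}
Some simple subgroup of $\Homeo(\R)$ is of type $\Finf$. In particular, a simple group can be both finitely presented and left-orderable.
\end{thm}

Their examples are the derived subgroups of the following groups.

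\begin{definition}\label{group}
Let $n\geq 2$, $\eta=n(n+1)$ and $A=\Z[\frac1\eta]$. The group $\Gamma_n$ consists of those $f\in\Homeo(\R)$ for which:
\begin{enumerate}[itemsep=0pt,parsep=0pt]
\item $A\cdot f=A$, and $f$ is piecewise linear with a discrete set of breakpoints, all in $A$.
\item $(x+1)\cdot f=x\cdot f+1$ for all $x\in\R$.
\item At each $x\in\R\setminus A$, the slope of $f$ is $n^{\lfloor x\cdot f\rfloor-\lfloor x\rfloor}$ times an integer power of $\eta$.
\end{enumerate}
\end{definition}

In \cite{HL}, condition (3) asks for a slope $n^i(n+1)^j$ in which $i-j$ is the signed number of integers between $x$ and $x\cdot f$. This is the same condition, since $n^i(n+1)^j=n^{i-j}\eta^j$. The purpose of this article is to give a simpler proof of the next result, which contains Theorem \ref{existence}.

\begin{thm}[\cite{HL}]\label{main}
Let $n\geq 2$ and $Q_n=[\Gamma_n,\Gamma_n]$. Then $Q_n$ is simple, and every group $H$ with $Q_n\leq H\leq\Gamma_n$ is of type $\Finf$. In particular, $Q_n$ is finitely presented.
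\end{thm}

{\bf The two proofs.}
The only earlier proof we know of is the original one. It applies Brown's criterion to the complex of finite subsets of $A/\Z$. Most of the work lies in the stabilizers \cite[3.14--3.19]{HL}, because intersecting a Higman--Thompson group with $Q_n$ could destroy its finiteness properties. This is overcome by comparing the derived subgroups of nested interval groups, building ascending HNN extensions over diagonally embedded copies of $F_\eta$, and twice enclosing the group of interest in a ``casing pair''.

We change the complex so that this difficulty does not arise. The abelianization of $\Gamma_n$ is the image of a finitely generated \emph{abelian} subgroup $C$ supported in a small interval and its integer translates. Our vertices are intervals with a parametrization that is remembered up to $C$. Every simplex stabilizer in $\Gamma_n$ then has a conjugate of $C$ as a direct factor, and passing to $Q_n$ affects only the abelian part of the stabilizer.

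The second simplification is to work with a single orbit $D\subset A$, on which $\Gamma_n$ is as transitive as a group commuting with $x\mapsto x+1$ can be. This replaces the study of minimality, proximality and orbits in \cite[2.1, 3.3--3.10]{HL}, and gives simplicity directly. We need neither a presentation of $F_\eta$ nor any information on its normal subgroups. The outside inputs are Propositions \ref{criterion} and \ref{extension} and Theorem \ref{brown}, all of which are also inputs in \cite{HL}.

{\bf Borrowed ideas.}
Up to an affine map, our change of coordinate $\kappa$ is the one recorded in \cite[Remarks 1.5 and 1.6]{HL}, where it is attributed to Belk for $n=2$ and to a referee in general. The coprimality of $n-1$ and $\eta-1$ is used in \cite[Lemma 3.10]{HL}, and elements are corrected into $Q_n$ by disjointly supported factors in \cite[Lemma 3.18]{HL}. The proof of simplicity is the classical commutator argument of Higman \cite{Higman} and Epstein \cite{Epstein}. Complexes of disjointly embedded pieces are familiar from homological stability, see for instance \cite{SW}. Our use of $C$ is an elementary case of the principle that characters which do not vanish on the center lie in the $\Sigma$-invariants \cite{MMV}.

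\section{Preliminaries.}

Groups act on the right. We write $f^g=g^{-1}fg$, $[f,g]=f^{-1}g^{-1}fg$ and $G'=[G,G]$. A homeomorphism of $\R$ is \emph{$1$-periodic} if it commutes with $x\mapsto x+1$. A group is \emph{of type $\Finf$} if it has a classifying complex with finitely many cells in each dimension. Such a group is finitely presented. We use two standard facts, the first of which is a case of Brown's criterion.

\begin{prop}[{\cite[Propositions 1.1 and 3.1]{Brown}}]\label{criterion}
Suppose that a group $H$ acts simplicially on a contractible simplicial complex, with finitely many orbits of simplices in each dimension and with all simplex stabilizers of type $\Finf$. Then $H$ is of type $\Finf$.
\end{prop}

\begin{prop}[{\cite[Chapter 7]{Geoghegan}}]\label{extension}
The class of groups of type $\Finf$ contains the finitely generated abelian groups. It is closed under extensions, and so under finite direct products.
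\end{prop}

Fix $n$, $\eta$ and $A$ as in Definition \ref{group}. An increasing homeomorphism between compact intervals with endpoints in $A$ is \emph{$\eta$-adic} if it is piecewise linear, its breakpoints are finite in number and lie in $A$, and its slopes are integer powers of $\eta$. Such a map sends points of $A$ to points of $A$. Inverses, compositions and concatenations of $\eta$-adic maps are $\eta$-adic.

\begin{thm}[{\cite[Section 4]{Brown}}]\label{brown}
For each integer $r\geq 1$, the Higman--Thompson group $F_{\eta,r}$ of $\eta$-adic homeomorphisms of $[0,r]$ is of type $\Finf$.
\end{thm}

The symbol $\equiv$ denotes equality in the ring $A/(\eta-1)A\cong\Z/(\eta-1)\Z$. Note that $\eta\equiv 1$. The next lemma is a case of \cite[Theorem A4.1]{BS}, and we include the usual proof.

\begin{lem}\label{lengths}
Let $a<b$ and $c<d$ lie in $A$. An $\eta$-adic map $[a,b]\to[c,d]$ exists if and only if $b-a\equiv d-c$.
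\end{lem}

\begin{proof}
An $\eta$-adic map multiplies the length of each linear piece by a power of $\eta$, so the congruence is necessary. Conversely, suppose that it holds, and write $b-a=p\eta^{-k}$ and $d-c=q\eta^{-k}$ with $p,q$ positive integers. Then $\eta-1$ divides $p-q$. Cut the two intervals into $p$ and $q$ equal pieces respectively. Dividing a piece into $\eta$ equal parts adds $\eta-1$ to the number of pieces, so by repeating this we can make the two numbers agree. Now map the pieces to one another linearly and in order.
\end{proof}

\section{The proof.}

From now on $G=\Gamma_n$ and $Q=Q_n$. For a compact interval $I$ of length $|I|<1$, let $G(I)$ be the group of elements of $G$ that fix every point outside $I+\Z$. It preserves $I$, and $G(I)^g=G(I\cdot g)$ for $g\in G$. If $I+\Z$ and $J+\Z$ have disjoint interiors, then $G(I)$ commutes with $G(J)$.

\subsection{The $1$-periodic action of $\Gamma_n$.}

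We begin with a coordinate in which all slopes become powers of $\eta$. Set
\[
x\cdot\kappa=\int_0^x n^{-\lfloor t\rfloor}\,dt,\qquad \ell(a,b)=b\cdot\kappa-a\cdot\kappa .
\]
The map $\kappa$ is an increasing piecewise linear homeomorphism from $\R$ onto $(-\infty,\frac{n}{n-1})$, with breakpoints in $\Z$. Since $n$ is a unit of $A$, we have $x\in A$ if and only if $x\cdot\kappa\in A$. Moreover,
\begin{equation}\label{shift}
(x+1)\cdot\kappa=1+\tfrac1n\,(x\cdot\kappa).
\end{equation}

Let $f:[a,b]\to[c,d]$ be an increasing homeomorphism, where $a,b,c,d\in A$. Call $f$ \emph{admissible} if $\kappa^{-1}f\kappa$ is $\eta$-adic. By Lemma \ref{lengths},
\begin{equation}\label{exists}
\text{an admissible map }[a,b]\to[c,d]\text{ exists}\iff \ell(a,b)\equiv\ell(c,d).
\end{equation}
By the chain rule, away from breakpoints the slope of $\kappa^{-1}f\kappa$ at $x\cdot\kappa$ is $n^{\lfloor x\rfloor-\lfloor x\cdot f\rfloor}$ times the slope of $f$ at $x$. So admissibility is just conditions (1) and (3) of Definition \ref{group}, restricted to $[a,b]$. These conditions are invariant under conjugation by integer translations. Consequently, elements of $G$ restrict to admissible maps on intervals with endpoints in $A$, and the $1$-periodic extension of any admissible map $[a,a+1]\to[c,c+1]$ belongs to $G$.

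Now define
\[
D=\{a\in A\mid \ell(a,a+1)\equiv 0\}.
\]
For $k\geq2$, a \emph{$k$-configuration} is a tuple $(x_1,\dots,x_k)$ of points of $D$ with $x_1<\dots<x_k<x_1+1$. We always put $x_{k+1}=x_1+1$. An interval $[a,b]$ is \emph{short} if $a,b\in D$ and $a<b<a+1$, that is, if its endpoints form a $2$-configuration.

\begin{prop}\label{action}
The set $D$ is dense in $\R$, and is invariant under $G$ and under integer translations. Moreover:
\begin{enumerate}[itemsep=0pt,parsep=0pt]
\item For each $k\geq 2$, the group $G$ is transitive on $k$-configurations.
\item The stabilizer of a configuration $(x_1,\dots,x_k)$ is the direct product $\prod_{i=1}^k G([x_i,x_{i+1}])$.
\item For each short interval $I$, the group $G(I)$ is of type $\Finf$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\in A$, an element $g\in G$ maps $[a,a+1]$ admissibly onto $[a\cdot g,a\cdot g+1]$. So $D$ is $G$-invariant by \eqref{exists}. From \eqref{shift} we obtain
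\[
n\,\ell(a+1,a+2)=\ell(a,a+1),\qquad n\,\ell(a,a+1)=n-(n-1)(a\cdot\kappa).
\]
The first identity gives $D+1=D$. Since $(n-1)(n+2)=\eta-2\equiv-1$, the second shows that $a\in A$ lies in $D$ if and only if $a\cdot\kappa\equiv-n(n+2)$. Thus $D$ is the preimage under $\kappa$ of a single coset of $(\eta-1)A$. It follows that $D$ is dense, and that $\ell(a,b)\equiv0$ for all $a,b\in D$.

{\bf Part (1)}. Given $k$-configurations $(x_i)$ and $(y_i)$, we can therefore use \eqref{exists} to choose admissible maps $[x_i,x_{i+1}]\to[y_i,y_{i+1}]$ for $1\leq i\leq k$. Concatenate them and extend $1$-periodically.

{\bf Part (2)}. An element of the stabilizer amounts to an independent choice of an admissible self-map of each $[x_i,x_{i+1}]$, and the identity is one such choice.

{\bf Part (3)}. Let $I=[a,b]$. Restriction to $I$, followed by conjugation by $\kappa$, identifies $G(I)$ with the group of $\eta$-adic homeomorphisms of $I\cdot\kappa$. This interval has length $\ell(a,b)\equiv0\equiv\eta-1$. So $G(I)\cong F_{\eta,\eta-1}$ by Lemma \ref{lengths}, and Theorem \ref{brown} applies.
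\end{proof}

\begin{lem}\label{generation}
The groups $G(I)$, with $I$ short and $|I|<\frac12$, generate $G$.
\end{lem}

\begin{proof}
Let $E$ be the subgroup that they generate. We claim that if $U$ is an open interval and $x,y\in D\cap U$, then $x$ can be moved to $y$ using only those of the given groups $G(I)$ for which $I\subset U$. Since $D$ is dense we may proceed in small steps, so assume $|x-y|<\frac12$. Choose a short $[s,t]\subset U$ of length less than $\frac12$ with $x,y$ in its interior. By Proposition \ref{action}, some element of $G$ sends $(s,x,t)$ to $(s,y,t)$, and this element lies in $G([s,t])\times G([t,s+1])$. Its first component proves the claim.

Let $[a,b]$ and $[c,d]$ be short. Use the claim with $U=\R$ to move $a$ to $c$. Then use it with $U=(c,c+1)$ to move the image of $b$ to $d$ while fixing $c$. This shows that $E$ is transitive on short intervals. By conjugation, $E$ contains $G(J)$ for every short $J$. So $E$ also contains the stabilizer $G([a,b])\times G([b,a+1])$ of $[a,b]$, and hence $E=G$.
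\end{proof}

\begin{cor}\label{local}
The following hold.
\begin{enumerate}[itemsep=0pt,parsep=0pt]
\item $G=G(I)\,Q$ for every short interval $I$. In particular, $Q$ is transitive on short intervals.
\item $Q$ is generated by the groups $G(J)'$, with $J$ short.
\end{enumerate}
\end{cor}

\begin{proof}
{\bf Part (1)}. The groups $G(I)$, with $I$ short, are all conjugate, so they have the same image in the abelian group $G/Q$. Together they generate $G$, so this image is $G/Q$. Transitivity follows since $I\cdot G=I\cdot G(I)Q=I\cdot Q$.

{\bf Part (2)}. The groups $G(J)'$ generate a subgroup $M\leq Q$ that is normal in $G$. If $I_1,I_2$ are short intervals of length less than $\frac12$, then $(I_1\cup I_2)+\Z$ is a proper closed subset of $\R$, so it misses some short interval $[c,d]$. Thus $G(I_1)$ and $G(I_2)$ both lie in $G([d,c+1])$, and they commute modulo $M$. By Lemma \ref{generation}, $G/M$ is abelian, so $M=Q$.
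\end{proof}

\subsection{Simplicity.}

\begin{prop}\label{simple}
$Q$ is a simple group.
\end{prop}

\begin{proof}
By Corollary \ref{local}(1), $Q$ is nontrivial. Let $N$ be a normal subgroup of $Q$ containing an element $f\neq1$. Translation by an integer $k\neq0$ violates condition (3) of Definition \ref{group}, because $n^k$ is not a power of $\eta$. So the continuous function $x\mapsto x\cdot f-x$ takes a value outside $\Z$, and there is a short interval $I$ such that $I\cdot f$ is disjoint from $I+\Z$. If $g,h\in G(I)\cap Q$, then $h$ commutes with $g^f\in G(I\cdot f)$, and $g^f$ equals $g$ in $Q/N$. Therefore
\[
(G(I)\cap Q)'\leq N.
\]

Choose pairwise disjoint short intervals $I_1,I_2,I_3\subset I$, and let $g,h\in G(I_1)$. Corollary \ref{local}(1) provides $u\in G(I_2)$ and $v\in G(I_3)$ with $gu,hv\in Q$. Then $[g,h]=[gu,hv]\in N$, so $G(I_1)'\leq N$. As $Q$ is transitive on short intervals, $N$ contains $G(J)'$ for every short $J$. By Corollary \ref{local}(2), $N=Q$.
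\end{proof}

\subsection{Finiteness properties.}

Fix a short interval $I$.

\begin{lem}\label{abelian}
There is a finitely generated abelian subgroup $C\leq G(I)$ with $G=CQ$.
\end{lem}

\begin{proof}
By Corollary \ref{local}(1), $G/Q$ is a quotient of $G(I)$, which is finitely generated by Proposition \ref{action}(3). Let $q_1,\dots,q_r$ generate $G/Q$, and choose pairwise disjoint short intervals $I_1,\dots,I_r\subset I$. By Corollary \ref{local}(1) again, $q_i$ has a lift $c_i\in G(I_i)$. These lifts commute, and we take $C=\langle c_1,\dots,c_r\rangle$.
\end{proof}

Let $L\leq G$ be the subgroup of elements that agree on $I$ with some element of $C$. Since $L$ preserves $I$, each coset $Lg$ has a well defined \emph{interval} $I\cdot g$. Every short interval arises in this way, by Proposition \ref{action}(1).

\begin{definition}
The simplicial complex $X$ has as its vertices the cosets $Lg$, $g\in G$. Finitely many vertices span a simplex if their intervals are pairwise disjoint and all lie in $(p,p+1)$ for some $p\in\R$.
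\end{definition}

Since its elements are $1$-periodic, $G$ acts simplicially on $X$ by right multiplication.

\begin{lem}\label{contractible}
$X$ is contractible.
\end{lem}

\begin{proof}
By Whitehead's theorem, a complex is contractible if each finite subcomplex lies in a contractible subcomplex. For a nonempty open interval $U$ with $|U|\leq1$, let $X_U$ be the full subcomplex on the vertices whose intervals lie in $U$. Given finitely many compact subintervals of $U$, some short interval in $U$ is disjoint from all of them. So each finite subcomplex of $X_U$ lies in a cone in $X_U$, and $X_U$ is contractible.

Any finite subcomplex of $X$ lies in a union $Y_r=X_{U_1}\cup\dots\cup X_{U_r}$, where $U_i=(p_i,p_i+1)$ and $p_1<\dots<p_r$. After inserting further intervals, we may assume that each $U_i$ meets $U_{i+1}$. For $j\leq i$ we have $U_j\cap U_{i+1}\subseteq U_i\cap U_{i+1}$, so $Y_i\cap X_{U_{i+1}}=X_{U_i\cap U_{i+1}}$. A union of two contractible subcomplexes with contractible intersection is contractible. By induction, $Y_r$ is contractible.
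\end{proof}

\begin{lem}\label{simplices}
$G$ is transitive on the simplices of $X$ of each dimension. The stabilizer of a simplex is a direct product $B\times P$, where $P$ is of type $\Finf$ and $B$ is a finitely generated abelian group with $G=BQ$.
\end{lem}

\begin{proof}
Let $\sigma=\{Lg_1,\dots,Lg_k\}$ be a simplex, numbered so that the intervals $J_i=I\cdot g_i$ run from left to right. Their endpoints form a $2k$-configuration.

Let $\{Lh_1,\dots,Lh_k\}$ be another simplex, numbered in the same way. After moving it by an element of $G$, we may assume that $I\cdot h_i=J_i$ for all $i$, by Proposition \ref{action}(1). Then $g_i^{-1}h_i$ preserves $J_i$, so by Proposition \ref{action}(2) it agrees on $J_i$ with some $u_i\in G(J_i)$. Put $u=u_1\cdots u_k$. For each $i$ the maps $g_iu$ and $h_i$ agree on $I$, so $Lg_iu=Lh_i$. This proves transitivity.

Let $K_1,\dots,K_k$ be the closures of the gaps between the consecutive intervals $J_1,\dots,J_k,J_1+1$. These are short intervals. An element stabilizing $\sigma$ preserves the order of the $J_i$, so it fixes each vertex of $\sigma$ and each of the $2k$ endpoints. By Proposition \ref{action}(2), it lies in $\prod_i G(J_i)\times\prod_i G(K_i)$. The stabilizer $L^{g_i}$ of the vertex $Lg_i$ consists of the elements that agree on $J_i$ with an element of $C^{g_i}\leq G(J_i)$. Hence the stabilizer of $\sigma$ is $B\times P$, where
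\[
B=\prod_{i=1}^k C^{g_i},\qquad P=\prod_{i=1}^k G(K_i).
\]
The group $P$ is of type $\Finf$ by Propositions \ref{action}(3) and \ref{extension}. The group $B$ is finitely generated abelian, and $BQ\supseteq C^{g_1}Q=(CQ)^{g_1}=G$.
\end{proof}

\begin{thm}\label{finiteness}
If $Q\leq H\leq G$, then $H$ is of type $\Finf$.
\end{thm}

\begin{proof}
Let $\sigma$ be a simplex of $X$, with stabilizer $B\times P$ in $G$ as in Lemma \ref{simplices}. Since $G=BH$ and $B$ fixes $\sigma$, we have $\sigma\cdot H=\sigma\cdot G$. So $H$ has one orbit of simplices in each dimension.

The stabilizer of $\sigma$ in $H$ is $H_\sigma=H\cap(B\times P)$. Its projection to $P$ is onto, because for each $p\in P$ the equality $G=BH$ gives $b\in B$ with $bp\in H$. We obtain an exact sequence
\[
1\to H\cap B\to H_\sigma\to P\to1 .
\]
Here $H\cap B$ is finitely generated abelian, so $H_\sigma$ is of type $\Finf$ by Proposition \ref{extension}. As $X$ is contractible by Lemma \ref{contractible}, Proposition \ref{criterion} applies.
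\end{proof}

\begin{proof}[Proof of Theorems \ref{existence} and \ref{main}]
Theorem \ref{main} is Proposition \ref{simple} together with Theorem \ref{finiteness}. Theorem \ref{existence} follows, since $Q_n\leq\Homeo(\R)$.
\end{proof}

\begin{remark}
After Proposition \ref{action}, the piecewise linear structure was used only to exclude integer translations. So let $G$ be any group of $1$-periodic homeomorphisms of $\R$ that satisfies the conclusions of Proposition \ref{action} for some set $D$. The same proof shows that every subgroup of $G$ containing $G'$ is of type $\Finf$, and that $G'$ is simple if it contains no nontrivial integer translation.
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BS} R.~Bieri and R.~Strebel. \emph{On groups of PL-homeomorphisms of the real line}. Math. Surveys Monogr. 215, Amer. Math. Soc., 2016.

\bibitem{Brown} K.~S. Brown. Finiteness properties of groups. \emph{J. Pure Appl. Algebra}, 44:45--75, 1987.

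\bibitem{BM} M.~Burger and S.~Mozes. Lattices in product of trees. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 92:151--194, 2000.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.}, 42:215--256, 1996.

\bibitem{Epstein} D.~B.~A. Epstein. The simplicity of certain groups of homeomorphisms. \emph{Compositio Math.}, 22:165--173, 1970.

\bibitem{Geoghegan} R.~Geoghegan. \emph{Topological methods in group theory}. Grad. Texts in Math. 243, Springer, 2008.

\bibitem{Higman} G.~Higman. On infinite simple permutation groups. \emph{Publ. Math. Debrecen}, 3:221--226, 1954.

\bibitem{HL19} J.~Hyde and Y.~Lodha. Finitely generated infinite simple groups of homeomorphisms of the real line. \emph{Invent. Math.}, 218:83--112, 2019.

\bibitem{HL} J.~Hyde and Y.~Lodha. Finitely presented simple left-orderable groups in the landscape of Richard Thompson's groups. arXiv:2302.04805.

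\bibitem{MBT} N.~Matte Bon and M.~Triestino. Groups of piecewise linear homeomorphisms of flows. \emph{Compos. Math.}, 156:1595--1622, 2020.

\bibitem{MMV} J.~Meier, H.~Meinert and L.~VanWyk. Higher generation subgroup sets and the $\Sigma$-invariants of graph groups. \emph{Comment. Math. Helv.}, 73:22--44, 1998.

\bibitem{Stein} M.~Stein. Groups of piecewise linear homeomorphisms. \emph{Trans. Amer. Math. Soc.}, 332:477--514, 1992.

\bibitem{SW} M.~Szymik and N.~Wahl. The homology of the Higman--Thompson groups. \emph{Invent. Math.}, 216:445--518, 2019.

\end{thebibliography}

\end{document}
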